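\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\bf On the determination of the neutrino mass ordering in a reactor experiment without energy calibration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider one detector which receives reactor antineutrinos from two distances, $L$ and $2L$, with $L<30$ km. We show that the phase of the atmospheric oscillations at $2L$ minus twice their phase at $L$ is positive for the normal and negative for the inverted mass ordering, at all reactor energies. This sign depends neither on the atmospheric mass-squared difference nor on the energy scale, and it can be read from the summed spectrum. We derive a positive lower bound on $\Delta\chi^{2}$ which holds when the energy scale, the resolution, the reactor spectrum and the background are unknown slowly varying functions. With a single baseline the same freedom removes all sensitivity to the ordering.
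\end{abstract}

It is still not established whether the neutrino mass ordering is normal (NO) or inverted (IO). Accelerator and atmospheric experiments approach this question through matter effects. Medium baseline reactor experiments can answer it through vacuum oscillations \cite{Petcov}. The JUNO experiment, located 52.5 km from eight reactor cores, has found from 207 days of data \cite{JUNO26}
\begin{equation}\label{data}
\sin^{2}\theta_{12}=0.3036\pm0.0064,\quad \Delta m^{2}_{S}=(7.388\pm0.078)\cdot10^{-5}~\mathrm{eV}^{2},
\end{equation}
where $\Delta m^{2}_{S}$ is the solar mass-squared difference. Together with the Daya Bay and accelerator results these data favor NO at $2.1\sigma$. From reactor data alone a median sensitivity of $3\sigma$ is expected after 6.5 years at full power \cite{JUNOsens}.

It was proposed by Bilenky \cite{Bilenky} to describe both orderings by one survival probability with a parameter $X$, to fit $X$, and to compare it with $\sin^{2}\theta_{12}$ (NO) and $\cos^{2}\theta_{12}$ (IO). Bilenky, Capozzi and Petcov \cite{BCP} found that this method is about as sensitive as the standard one. Uncertainties of the energy scale and of the shape of the flux were not included in these papers.

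Such uncertainties affect every method which uses one baseline. A nonlinear distortion of the energy scale at the per cent level turns the oscillation phase of one ordering into that of the other \cite{Qian}, and a change of the flux hides the distortion \cite{CLM}. A nonlinearity with a few parameters can partly be fitted from the spectrum \cite{Li}. In general it has to be calibrated, and in JUNO it is now known to 0.6\% \cite{JUNO26}.

The work closest to ours is that of Ciuffoli {\em et al.} \cite{Ciuffoli1}, who showed that a common monotonic energy response cancels if one compares peaks in two identical detectors at different distances. In their example the 10th peak at $L$ and the 15th peak at $3L/2$ are first identified, with the help of the known atmospheric mass-squared difference, and then compared. They also compared the oscillation frequencies at 30 and 60 km. Two detectors were studied numerically, with particular models of the nonlinearity, in \cite{Ciuffoli2} (see also \cite{Wang}). Unequal distances to {\em one} detector have been regarded as a drawback, because they wash out the oscillations \cite{Ciuffoli3}.

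We will use the same cancellation and show that one detector is sufficient if the two distances are in the ratio $1:2$. Peaks need not be identified, and events need not be assigned to their sources. We will obtain the ordering and the parameter $X$ from a single phase, include the energy resolution, and bound $\Delta\chi^{2}$ without choosing any parametric model for the detector or the flux.

Let $\Delta m^{2}_{A}$ be the smaller of $|m_{3}^{2}-m_{1}^{2}|$ and $|m_{3}^{2}-m_{2}^{2}|$. We put
\begin{equation}
\Delta_{S,A}=\frac{\Delta m^{2}_{S,A}L}{4E},\qquad R=\frac{2\Delta_{A}+\Delta_{S}}{\Delta_{S}}\simeq67,
\end{equation}
where $E$ is the antineutrino energy and $L$ is always the shorter distance. The three-neutrino survival probability of \cite{Bilenky} at the distance $rL$ ($r=1,2$) can be written as
\begin{equation}\label{prob}
P(\bar\nu_{e}\to\bar\nu_{e})=P_{r}+b\,\mathrm{Re}\,Z_{r},\qquad b=\tfrac12\sin^{2}2\theta_{13}.
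\end{equation}
Here
\begin{eqnarray}
P_{r}&=&1-b-\cos^{4}\theta_{13}\sin^{2}2\theta_{12}\sin^{2}r\Delta_{S},\label{slow}\\
Z_{r}&=&(1-X)\,e^{2ir(\Delta_{A}+\Delta_{S})}+X\,e^{2ir\Delta_{A}},\label{fast}
\end{eqnarray}
and $X=\sin^{2}\theta_{12}$ for NO, $X=\cos^{2}\theta_{12}$ for IO. Solar neutrino data give $\theta_{12}<\pi/4$ \cite{SNO}. The ordering is therefore the sign of
\begin{equation}
u=1-2X=\pm\cos2\theta_{12},
\end{equation}
with the upper sign for NO.

We separate the modulus and the phase of $Z_{r}$, as in \cite{Minakata}. Define $a>0$ and a continuous function $\varphi$, with $\varphi(0,u)=0$, by
\begin{equation}
\cos x+iu\sin x=a(x,u)\,e^{i\varphi(x,u)}.
\end{equation}
Then
\begin{equation}\label{aphi}
a^{2}=1-(1-u^{2})\sin^{2}x,\qquad \frac{\partial\varphi}{\partial x}=\frac{u}{a^{2}},
\end{equation}
and the phase of $Z_{r}$ is
\begin{equation}\label{phase}
\psi_{r}=r(2\Delta_{A}+\Delta_{S})+\varphi(r\Delta_{S},u).
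\end{equation}
The ordering enters only through the second term. The first term is about 100 radians in JUNO, which is why a small error in $E$ or $\Delta m^{2}_{A}$ can imitate a change of the ordering. This term, however, is proportional to the distance. It drops out of the combination
\begin{equation}\label{closure}
C=\psi_{2}-2\psi_{1}=\varphi(2\Delta_{S},u)-2\varphi(\Delta_{S},u),
\end{equation}
which we call the closure phase.\footnote{The name, and the use of such combinations to remove unknown instrumental phases, come from radio interferometry \cite{Jennison}.} We need it only modulo $2\pi$, so that the number of completed oscillations plays no role.

Taking the imaginary part of $Z_{2}Z_{1}^{*2}$ we find
\begin{eqnarray}\label{identity}
|Z_{2}||Z_{1}|^{2}\sin C&=&\mathrm{Im}\left[(\cos2\Delta_{S}+iu\sin2\Delta_{S})(\cos\Delta_{S}-iu\sin\Delta_{S})^{2}\right]\nonumber\\
&=&u(1-u^{2})\sin^{2}\Delta_{S}\,\sin2\Delta_{S}.
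\end{eqnarray}
If $L<30$ km, it follows from (\ref{data}) that $0<\Delta_{S}<\pi/2$ everywhere above the threshold of inverse $\beta$-decay, $E=1.806$ MeV. Thus, {\em at every detectable energy and for any $\Delta m^{2}_{A}$},
\begin{equation}\label{sign}
0<C<\pi~~~(\mathrm{NO}),\qquad -\pi<C<0~~~(\mathrm{IO}).
\end{equation}
To apply this criterion one does not have to know at which energy $C$ was measured.\footnote{In matter of constant density (\ref{prob})--(\ref{identity}) hold exactly with effective parameters which depend on $E$, because the phases remain proportional to the distance. The solar parameters change by about 1\% \cite{matter}, which does not affect the sign of $u$. Below we use the vacuum expressions.}

The value of $X$ can also be found without an energy scale. From (\ref{aphi}) and (\ref{closure}),
\begin{equation}
\frac{dC}{d\Delta_{S}}=\frac{2u(1-u^{2})\sin\Delta_{S}\,\sin3\Delta_{S}}{|Z_{1}|^{2}|Z_{2}|^{2}}.
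\end{equation}
Hence $C$ has one extremum $C_{*}$ in our interval, at $\Delta_{S}=\pi/3$ for any $X$. At this point $|C_{*}|=\pi-3\arctan(\sqrt3\,|u|)$, and we obtain
\begin{equation}\label{X}
X=\frac12-\frac{\mathrm{sign}\,C_{*}}{2\sqrt3}\,\tan\frac{\pi-|C_{*}|}{3}.
\end{equation}
No mass-squared difference or other mixing angle appears in (\ref{X}). The values $X=0.304$ and $X=0.696$, which have to be distinguished in the method of \cite{Bilenky}, correspond to $C_{*}=+1.35$ and $C_{*}=-1.35$.

Up to now the energy was sharp. A real detector records a signal $y$, for example the number of photoelectrons. Let $n_{r}(y)$ be the density of events which the source $r$ would produce without oscillations. Let $\langle\dots\rangle_{r}$ be the average over the true energies of these events at fixed $y$. For any flux, cross section and response, the expected spectrum is exactly
\begin{equation}\label{spectrum}
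S(y)=B+A_{1}\cos\psi+A_{2}\cos(2\psi+C),
\end{equation}
where now
\begin{equation}
A_{r}e^{i\psi_{r}}=b\,n_{r}\langle Z_{r}\rangle_{r},\qquad \psi=\psi_{1},\qquad C=\psi_{2}-2\psi_{1},
\end{equation}
$A_{r}\geq0$, and $B$ is the sum of $n_{1}\langle P_{1}\rangle_{1}+n_{2}\langle P_{2}\rangle_{2}$ and the background.

We have to check that the averaging preserves (\ref{sign}). Write $1/E=(1+\xi)/\bar E(y)$. The central energy $\bar E(y)$ is an unknown increasing function, and from now on $\Delta_{S,A}$ are taken at $\bar E$. The two terms of (\ref{fast}) are multiplied by the factors
\begin{equation}
\langle e^{2ir(\Delta_{A}+\Delta_{S})\xi}\rangle_{r}=D_{r}^{+}e^{i(\gamma_{r}+\delta_{r})},\qquad
\langle e^{2ir\Delta_{A}\xi}\rangle_{r}=D_{r}^{-}e^{i(\gamma_{r}-\delta_{r})},
\end{equation}
where we assume $D_{r}^{\pm}>0$. If we define
\begin{equation}
e^{2h}=\frac{1-X}{X},\qquad e^{2h_{r}}=e^{2h}\,\frac{D_{r}^{+}}{D_{r}^{-}},\qquad u_{r}=\tanh h_{r},
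\end{equation}
then $u=\tanh h$, and (\ref{phase}) is replaced by
\begin{equation}\label{phase2}
\psi_{r}=r(2\Delta_{A}+\Delta_{S})+\gamma_{r}+\varphi(r\Delta_{S}+\delta_{r},u_{r}).
\end{equation}

Consider first a response which is symmetric in $\xi$ and only damps the oscillations, so that $\gamma_{r}=\delta_{r}=0$. The closure phase is then $C_{s}=\varphi(2\Delta_{S},u_{2})-2\varphi(\Delta_{S},u_{1})$. The multiplication which led to (\ref{identity}) shows that $\sin C_{s}$ is a positive multiple of
\begin{eqnarray}\label{smeared}
&&\sin2\Delta_{S}\left[u_{1}(1-u_{1}u_{2})\sin^{2}\Delta_{S}-(u_{1}-u_{2})\cos^{2}\Delta_{S}\right]\nonumber\\
&&=(1-u_{1}u_{2})\sin2\Delta_{S}\cos^{2}\Delta_{S}\left[\tanh h_{1}\tan^{2}\Delta_{S}-\tanh(h_{1}-h_{2})\right].\qquad
\end{eqnarray}
For a Gaussian distribution of $\xi$, with a width $\sigma(y)$ common to both sources, we have $h_{r}=h-r^{2}\lambda$, where $\lambda=R\sigma^{2}\Delta_{S}^{2}$. The last bracket in (\ref{smeared}) becomes
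\begin{equation}\label{gauss}
\tanh(h-\lambda)\tan^{2}\Delta_{S}-\tanh3\lambda .
\end{equation}
For IO we have $h<0$, and (\ref{gauss}) is negative for any $\sigma$. For NO suppose only that
\begin{equation}\label{range}
\sin^{2}\theta_{12}\leq\tfrac13,\qquad R\leq75,\qquad \sigma(y)\leq2.5\% .
\end{equation}
Then $h>0.346$ and $\lambda<0.047\Delta_{S}^{2}<0.116$. The first term of (\ref{gauss}) exceeds $0.22\Delta_{S}^{2}$, while $\tanh3\lambda<0.15\Delta_{S}^{2}$. Thus, {\em the criterion (\ref{sign}) remains exactly valid for any energy scale $\bar E(y)$ and any Gaussian resolution in the range (\ref{range})}. The JUNO design resolution of $3\%/\sqrt{E_{\rm vis}(\mathrm{MeV})}$, with $E_{\rm vis}=E-0.78$ MeV, corresponds to $\sigma\leq1.7\%$.

For a response of arbitrary shape we use $|\partial\varphi/\partial x|\leq1/|u|$ in (\ref{phase2}) and find
\begin{equation}\label{asym}
|C-C_{s}|\leq|\gamma_{2}-2\gamma_{1}|+\left|\frac{\delta_{2}}{u_{2}}\right|+2\left|\frac{\delta_{1}}{u_{1}}\right| .
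\end{equation}
The sign of $\sin C$ is unchanged as long as the right-hand side is smaller than $|\sin C_{s}|$. A common shift of the response is absorbed in $\bar E$, so the effect starts with the skewness $\zeta$ of the distribution of $\xi$. To lowest order in the cumulant expansion $\gamma_{2}-2\gamma_{1}\simeq-\zeta s^{3}$, where $s=R\sigma\Delta_{S}$, and the other terms are suppressed by $1/R$. In the example below $s^{3}<|C|$ at all listed energies. By this estimate a skewness of order one would be needed to reverse the sign.\footnote{A spread of the core positions can be included in the distribution of $\xi$. If the longer distance is $2L(1+\epsilon)$, the phase $C$ is shifted by approximately $2\epsilon R\Delta_{S}$. This is 0.1 radian at 3 MeV for a displacement of 50 m. A known shift of this size can be subtracted with a rough energy scale.}

The phase $C$ has a simple meaning in the summed spectrum (\ref{spectrum}). The far source supplies the second harmonic of the oscillations of the near source, and $C$ fixes the direction in which the resulting peaks lean. For constant $B$, $A_{r}$ and $C$, the average over one period is\footnote{The relation between the phase of a second harmonic and the left-right asymmetry of a wave is familiar from the study of ocean waves \cite{Elgar}.}
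\begin{equation}
\overline{(dS/d\psi)^{3}}=\tfrac32A_{1}^{2}A_{2}\sin C .
\end{equation}
The phase $\psi$ decreases with energy. Hence, relative to the smooth spectrum $B$, the peaks are steeper on the high-energy side for NO and on the low-energy side for IO.

Let us now find how well the wrong ordering can fit the spectrum. A trial spectrum has the same form as (\ref{spectrum}),
\begin{equation}\label{trial}
\tilde S(y)=\tilde B+\tilde A_{1}\cos(\psi+t)+\tilde A_{2}\cos(2\psi+2t+\tilde C).
\end{equation}
The function $t(y)$ absorbs the errors in the energy scale and in $\Delta m^{2}_{A}$. The functions $\tilde B(y)$ and $\tilde A_{r}(y)\geq0$ absorb the errors in the fluxes, the background, the resolution and the mixing angles. We assume that the true and the trial response both satisfy the conditions found above, so that $\sin C$ and $\sin\tilde C$ have opposite signs. With the smooth spectrum $B$ as the variance, we define
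\begin{equation}
\Delta\chi^{2}=\int\frac{(S-\tilde S)^{2}}{B}\,dy .
\end{equation}
No penalty terms are added.

We have $S-\tilde S=B-\tilde B+\mathrm{Re}\,(d_{1}e^{i\psi}+d_{2}e^{2i\psi})$, where
\begin{equation}
d_{1}=A_{1}-\tilde A_{1}e^{it},\qquad d_{2}=A_{2}e^{iC}-\tilde A_{2}e^{i(\tilde C+2t)}.
\end{equation}
Take $\psi$ as the integration variable. Let $W$, with $0\leq W\leq1$, be a smooth function which vanishes outside the fitted interval. Put $w=W\sqrt{|dy/d\psi|/B}$ and
\begin{equation}
f_{0}=w(B-\tilde B),\qquad f_{r}=f_{-r}^{*}=\tfrac12wd_{r}\quad(r=1,2).
\end{equation}
In terms of the norm $\|f\|^{2}=\int|f|^{2}d\psi$,
\begin{equation}\label{norm}
\sqrt{\Delta\chi^{2}}\geq\Big\|\sum_{r=-2}^{2}f_{r}e^{ir\psi}\Big\| .
\end{equation}

Some smoothness must be assumed, since a completely arbitrary flux reproduces any spectrum. We measure it as follows. Split $f_{r}=f_{r}^{<}+f_{r}^{>}$, where $f_{r}^{<}$ contains the Fourier components $e^{ik\psi}$ with $|k|<\frac12$, and define
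\begin{equation}
F^{2}=\sum_{r}\|f_{r}\|^{2},\qquad \eta^{2}=\frac{1}{F^{2}}\sum_{r}\|f_{r}^{>}\|^{2}.
\end{equation}
The five functions $f_{r}^{<}e^{ir\psi}$ occupy disjoint frequency bands and are orthogonal. The norm of their sum is $F\sqrt{1-\eta^{2}}$. The norm of the remainder in (\ref{norm}) is at most $\sum_{r}\|f_{r}^{>}\|\leq\sqrt5\,\eta F$. For $\eta\leq\frac13$ this gives
\begin{equation}\label{step1}
\sqrt{\Delta\chi^{2}}\geq(1-3\eta)F,\qquad F^{2}\geq\int W^{2}\,\frac{|d_{1}|^{2}+|d_{2}|^{2}}{2B}\,dy .
\end{equation}

Next we eliminate $t$ and $\tilde A_{r}$ at each $y$. With $G=C-\tilde C$ we have
\begin{equation}\label{dq}
|d_{1}|\geq A_{1}\,q(t),\qquad |d_{2}|\geq A_{2}\,q(G-2t).
\end{equation}
Here $q$ is an even, $2\pi$-periodic function, given on $0\leq x\leq\pi$ as follows.
\begin{enumerate}
\item If the trial amplitudes are free, $q(x)=\sin\min(x,\pi/2)$. This is the distance from $e^{ix}$ to the positive real half-axis.
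\item If $\tilde A_{r}\geq\rho A_{r}$ for some $\rho>0$, we can take $q(x)=2\sqrt\rho\,\sin(x/2)$. This follows from $|1-ce^{ix}|^{2}=(1-c)^{2}+4c\sin^{2}(x/2)$.
\end{enumerate}
In both cases $q(0)=0$, and $q$ is concave and non-decreasing on $[0,\pi]$. It is therefore subadditive, and $q(G)\leq2q(t)+q(G-2t)$. We introduce
\begin{equation}\label{J}
I_{r}=\frac{A_{r}^{2}}{2B},\qquad \frac1J=\frac{4}{I_{1}}+\frac{1}{I_{2}} .
\end{equation}
The Cauchy--Schwarz inequality gives, for any $t$,
\begin{equation}\label{step2}
I_{1}q^{2}(t)+I_{2}q^{2}(G-2t)\geq J\,q^{2}(G).
\end{equation}
From (\ref{step1}), (\ref{dq}) and (\ref{step2}) we obtain
\begin{equation}\label{main}
\Delta\chi^{2}\geq(1-3\eta)^{2}\int W^{2}J\,q^{2}(C-\tilde C)\,dy .
\end{equation}
For the wrong ordering $e^{iC}$ and $e^{i\tilde C}$ lie on opposite sides of the real axis. The angle between them is at least $\min(|C|,\pi-|C|)$, and in the first case $q(G)\geq|\sin C|$. Thus, {\em every such fit with the wrong ordering satisfies}
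\begin{equation}\label{main2}
\Delta\chi^{2}\geq(1-3\eta)^{2}\int W^{2}\,\frac{I_{1}I_{2}}{I_{1}+4I_{2}}\,\sin^{2}C\,dy .
\end{equation}
The integral contains only true quantities and is proportional to the exposure. For small $G$ the inequality (\ref{step2}) is saturated, to leading order, by $t=2I_{2}G/(I_{1}+4I_{2})$, so the coefficient $J$ cannot be increased.

It remains to show that $\eta$ is small if the unknown functions vary on the scale of the solar oscillations, that is, in the variable $\tau=\psi/R\simeq\Delta_{S}$. Each $f_{r}$ is a sum of terms $g(\tau)e^{ijt}$ with $|j|\leq2$. A common normalization cancels in $\eta$, so we keep the true functions $g$ fixed as $R$ grows. Suppose that all the functions $g$ and $t/R$ are bounded together with their first $m+1$ derivatives in $\tau$, where $m\geq1$. Suppose also that $|dt/d\psi|\leq\frac15$, which allows a 20\% error in the local oscillation frequency. For $|k|\geq\frac12$ the phase in the Fourier integral then satisfies
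\begin{equation}
\left|\frac{d}{d\tau}(jt-k\psi)\right|\geq R\left(|k|-\tfrac25\right)\geq\frac{R|k|}{5}.
\end{equation}
After $m$ integrations by parts this integral is bounded by $\mathrm{const}\cdot R\,(R|k|)^{-m}$. Hence $\|f_{r}^{>}\|^{2}\leq\mathrm{const}\cdot R^{2-2m}$. On the other hand, $F^{2}$ is not smaller than the integral in (\ref{main2}), which is proportional to $R$ in this normalization. We conclude that
\begin{equation}\label{eta}
\eta\leq\mathrm{const}\cdot R^{\frac12-m}
\end{equation}
uniformly over all such trial functions. Fine structure of the reactor spectrum on the scale of the atmospheric oscillations is not covered by (\ref{eta}). As in the standard analysis, it has to be constrained by a measurement close to a core \cite{TAO}.

Both distances are necessary. Without the near source $I_{1}=0$ and $J=0$, and the sensitivity is indeed lost. For either ordering the phase (\ref{phase}) is monotonic in $1/E$, because $R>1/|u|$. A smooth change of the energy scale by a few per cent therefore makes the trial phase equal to the true one. The flux and the smooth background term can then be adjusted to reproduce $A_{2}$ and $B$. This is the degeneracy of \cite{Qian,CLM}, and it applies equally to a fit of $X$.

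The derivation also applies if the two distances are recorded in separate spectra with a common energy scale, as in \cite{Ciuffoli1}. The $f_{r}$ become vectors with one component for each spectrum. The bounds (\ref{main}) and (\ref{main2}) are unchanged, with each $I_{r}$ calculated from the $B$ of its own spectrum.

Finally, we estimate the size of the integrals. We take $2L=52.5$ km, $\sin^{2}\theta_{12}=0.304$, $\sin^{2}2\theta_{13}=0.085$, $\Delta m^{2}_{S}=7.39\cdot10^{-5}~\mathrm{eV}^{2}$, $\Delta m^{2}_{A}+\frac12\Delta m^{2}_{S}=2.47\cdot10^{-3}~\mathrm{eV}^{2}$ and the JUNO design resolution. The unoscillated spectrum is taken proportional to $E_{e}p_{e}\exp(-0.160E-0.091E^{2})$, with $E$ in MeV. Here $E_{e}$ and $p_{e}$ are the positron energy and momentum, and the exponential is the $^{235}$U flux of \cite{Vogel}. We normalize it to $3.5\cdot10^{5}$ unoscillated events from the far source. This leaves $1.1\cdot10^{5}$ events after oscillations, roughly the yield of 20 kton and 26.6 GW in 6.5 years.

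We neglect $\eta$, the background and the spread of the cores. We also neglect $\lambda$, which changes the results by about 10\%, in opposite directions for the two orderings. Then $A_{r}=b\,n_{r}z_{r}$, with $z_{r}=a(r\Delta_{S},u)\,e^{-r^{2}s^{2}/2}$. We consider two arrangements. In the first there is one detector and an additional 4.6 GW core at half the distance, so that $\kappa=n_{1}/n_{2}=0.7$. In the second an identical detector is placed at half the distance from the same source. From (\ref{J}) we have, respectively,
\begin{equation}
J_{\rm one}=\frac{b^{2}n_{2}/2}{(\kappa P_{1}+P_{2})\left(\dfrac{4}{\kappa^{2}z_{1}^{2}}+\dfrac{1}{z_{2}^{2}}\right)},\qquad
J_{\rm two}=\frac{b^{2}n_{2}/2}{\dfrac{P_{1}}{z_{1}^{2}}+\dfrac{P_{2}}{z_{2}^{2}}}.
\end{equation}
The table gives these expressions at the centers of bins whose energies increase by factors of 1.1. The values of $n_{2}$ and $J$ are per bin. The column $G_{\min}$ is the smallest $|C-\tilde C|$ if the trial value of $\Delta_{S}$ is correct within a factor 1.1. The entries are direct evaluations of the formulas, and no simulation is involved.

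\begin{center}
{\small
\begin{tabular}{cccccccccc}
\hline
$E$ (MeV)&$n_{2}/10^{3}$&$P_{1}$&$P_{2}$&$z_{1}$&$z_{2}$&$|C|$&$G_{\min}$&$J_{\rm one}$&$J_{\rm two}$\\
\hline
2.42&12.5&0.373&0.307&0.349&0.055&1.35&2.59&0.05&0.11\\
2.66&18.1&0.442&0.208&0.431&0.075&1.24&2.26&0.14&0.42\\
2.93&24.3&0.509&0.157&0.511&0.098&1.02&1.76&0.31&1.20\\
3.22&30.6&0.571&0.149&0.586&0.131&0.74&1.24&0.61&2.67\\
3.54&36.1&0.626&0.175&0.654&0.182&0.50&0.83&1.08&4.83\\
3.90&39.8&0.676&0.223&0.713&0.250&0.33&0.55&1.61&7.34\\
4.29&40.9&0.719&0.285&0.764&0.329&0.22&0.37&2.02&9.56\\
4.72&38.7&0.757&0.353&0.807&0.413&0.15&0.25&2.15&10.8\\
5.19&33.5&0.789&0.423&0.843&0.495&0.10&0.17&1.99&10.7\\
\hline
\end{tabular}}
\end{center}

If both the energy scale and the amplitudes are free, the sum of $J\sin^{2}C$ gives
\begin{equation}\label{num1}
\Delta\chi^{2}\gtrsim1.3~~\mbox{(one detector)},\qquad \Delta\chi^{2}\gtrsim5.2~~\mbox{(two detectors)}.
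\end{equation}
If $\Delta m^{2}_{S}/\bar E(y)$ is known to 10\%, with an error of any slowly varying shape, and $\tilde A_{r}\geq\rho A_{r}$, the sum of $4\rho J\sin^{2}(G_{\min}/2)$ gives
\begin{equation}\label{num2}
\Delta\chi^{2}\gtrsim3.9\,\rho~~\mbox{(one detector)},\qquad \Delta\chi^{2}\gtrsim16\,\rho~~\mbox{(two detectors)}.
\end{equation}
With a resolution of 2\% instead of 3\% at 1 MeV, the first number in (\ref{num2}) becomes $10\,\rho$. For a single baseline the corresponding values are zero at any exposure.

These numbers are idealized estimates and do not replace a full sensitivity study. At the present resolution the test with one detector needs more events than the standard analysis with a well calibrated detector, and it needs a source at half the distance, which JUNO does not have. Its advantage is that it rests on much weaker assumptions. The ordering follows from the sign of one phase, with no precise energy calibration, no model of the smooth reactor spectrum, no external value of $\Delta m^{2}_{A}$ and no second large detector.

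\end{document}
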